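\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\sf E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Weak subordination breaking at finite times for the quenched trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burov and Barkai expressed the long time diffusion front of the one dimensional quenched trap model through Brownian motion stopped at the coverage time $\cS_\alpha$, where $0<\alpha=T/T_g<1$. We extend this mapping to finite times. We prove an expansion of the disorder averaged front which holds uniformly in space. Its first term is the stopped Brownian motion, and its corrections are explicit averages of further coverage times $\cS_\beta$. For exponentially distributed trap energies, the distance from the limiting front is asymptotic to a nonzero constant times $t^{-\min(\alpha,1-\alpha)/(1+\alpha)}$. The relative correction to the mean square displacement has the same exponent, and it changes sign at $\alpha=1/2$. The decay $t^{\alpha-1}$ suggested by earlier simulations is therefore not asymptotic. When $(1-\alpha)\ln t\to\lambda$, the mean square displacement exceeds its scaling value by the factor $1/(1-e^{-\lambda/2})$.
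\end{abstract}

\maketitle

\section{Introduction}

A random walker among frozen traps with a diverging mean depth is a basic model of sub-diffusion and aging \cite{BG,Bertin}. In one dimension the walker returns many times to the same traps, so the quenched trap model (QTM) is not described by a renewal process. Fontes, Isopi and Newman (FIN) identified its scaling limit as a singular diffusion \cite{FIN,BC}, and Monthus found the diffusion front at zero temperature \cite{Monthus}. Burov and Barkai \cite{BB} removed the disorder from the problem for all $0<\alpha<1$. They wrote the limiting front as a L\'evy time transformation of Brownian motion stopped at a coverage time $\cS_\alpha$, and called this weak subordination breaking.

These results hold for $t\to\infty$, a limit which can be very remote. Close to $\alpha=1$ simulations have not converged at $t=10^9$, and the deviation was described in \cite{BB} by a law $t^{\alpha-1}$. Bounds on the speed of convergence are available when the limit is Gaussian. They were obtained by Andres, Croydon and Kumagai for $\alpha>2$ \cite{ACK}, and were recently improved and extended to $\alpha>1$ by Oishi \cite{Oishi}. Defaveri and Barkai treated the different regime of fixed $t$ and $|x|\to\infty$ \cite{DB}. For the anomalous phase $\alpha<1$ we know of no proved rate of convergence of the front, sharp or not.

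Here we find the sharp rate, and the shape of the corrections. We build on several known ideas. Averaging over the traps along a fixed path is the method of \cite{Bertin,BB}, and the orders of the first corrections can be guessed from the power counting in Appendix B of \cite{BB}. Cabezas applied the Ray--Knight theorems to the tails of this model \cite{Cabezas}. Our lattice recursion is of the kind used in low frequency and transfer matrix studies of related random chains \cite{SK,NE,PB}. The new step is a proof that the lattice itself contributes less than the leading corrections, together with control of the error in laboratory time.

Sec.~\ref{SecQTM} defines the model and Sec.~\ref{SecTime} introduces the coverage times. The expansion of the front is stated in Sec.~\ref{SecFront}, and the rate of convergence is deduced in Sec.~\ref{SecRate}. Sec.~\ref{SecCrit} treats critical slowing down. The proofs are given in Appendices A--E.

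\section{Quenched trap model}
\label{SecQTM}

Each site $x\in{\bf Z}$ carries a trap $\tau_x>0$, and the traps are independent and identically distributed. The particle starts at the origin. On each visit to $x$ it waits an exponential time with mean $\tau_x$, and then jumps to $x\pm1$ with equal probability. This is the version studied in \cite{FIN}, and the second of the two described in \cite{BB}. We denote the disorder averaged front by $\langle P(x,t)\rangle$.

Let $\hat\psi(z)=\langle e^{-z\tau}\rangle$ and $\phi(z)=-\ln\hat\psi(z)$. Fix $0<\alpha<1$ and $A>0$. We assume that, as $z\to0$,
\begin{equation}
\phi(z)=w+\sum_{j=1}^J b_j w^{1+\gamma_j}+O(|w|^{1+\kappa}),\qquad w=Az^\alpha ,
\label{H}
\end{equation}
uniformly in every sector $|\arg z|\le\pi/2-\eta$ with $\eta>0$. The $b_j$ are real, $0<\gamma_1<\dots<\gamma_J<\kappa\le1+\alpha$, and $J=0$ is allowed. We write $\beta_j=\alpha(1+\gamma_j)$. The width of the packet is of the order of
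\begin{equation}
\ell=(t^\alpha/A)^{1/(1+\alpha)} .
\end{equation}

The main example is that of Arrhenius traps with exponentially distributed energies, for which ${\rm Prob}(\tau>s)=s^{-\alpha}$ when $s\ge1$. In this case
\begin{equation}
\hat\psi(z)=1-Az^\alpha+\frac{\alpha}{1-\alpha}\,z+O(z^2),\qquad A=\Gamma(1-\alpha),
\end{equation}
where the omitted terms form a convergent power series in $z$. Taking the logarithm shows that Eq.~(\ref{H}) holds with $\kappa=1+\alpha$, and that
\begin{equation}
(\gamma_1,b_1)=\begin{cases}
\left(1,\ \frac12\right), & \alpha<1/2,\\[2pt]
\left(1,\ \frac12-\frac1\pi\right), & \alpha=1/2,\\[2pt]
\left(\frac{1-\alpha}{\alpha},\ -\frac{\alpha}{1-\alpha}A^{-1/\alpha}\right), & \alpha>1/2.
\end{cases}
\label{Arr}
\end{equation}

\section{Coverage times}
\label{SecTime}

Let $B_s$ be standard Brownian motion, $L^x_s$ its occupation density, and $\E$ the average over its paths. The QTM is exactly this Brownian motion run with the clock $t=\sum_{x\in{\bf Z}}\tau_xL^x_s$ \cite{FIN}. The disorder average of $e^{-ut}$ along a fixed path is $\prod_x\hat\psi(uL_s^x)$. Each term of Eq.~(\ref{H}) thus brings in its own coverage time
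\begin{equation}
\cS_\beta(s)=\int_{-\infty}^\infty (L_s^x)^\beta\,\dd x .
\end{equation}
In particular $\cS_1(s)=s$. By Brownian scaling, the $\cS_\beta(s)$ are jointly distributed as $s^{(1+\beta)/2}\cS_\beta(1)$.

The L\'evy time transformation will act through the Wright functions
\begin{equation}
W_\mu(S)=\frac1{2\pi i}\int_{\cal C}u^{\mu-1}e^{u-Su^\alpha}\dd u
=\sum_{n\ge0}\frac{(-S)^n}{n!\,\Gamma(1-\mu-\alpha n)} .
\label{W}
\end{equation}
The contour ${\cal C}$ consists of the rays $\arg u=\pm\theta_0$, $|u|\ge1$, joined by the unit arc through $u=1$ and oriented upwards. Here $\pi/2<\theta_0<\min(\pi,\pi/2\alpha)$.

For a vector $k=(k_1,\dots,k_J)$ of non negative integers, put $b^k=\prod_jb_j^{k_j}$ and define
\begin{equation}
\Phi_k(s)=W_{k\cdot\beta}\big(\cS_\alpha(s)\big)\prod_{j=1}^J\frac{[-\cS_{\beta_j}(s)]^{k_j}}{k_j!},
\qquad
g_k(\xi)\,\dd\xi=-\E\int_0^\infty{\bf 1}\{B_s\in\dd\xi\}\,\dd\Phi_k(s).
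\label{gk}
\end{equation}
We show in Appendix A that $g_k$ is an even continuous function with $|g_k(\xi)|\le Ce^{-c|\xi|}$. It involves no disorder, and depends on the traps only through the exponents.

For $k=0$, the function $-W_0'(S)$ is the density of $Y^{-\alpha}$, where $Y$ is a one sided L\'evy variable with Laplace transform $e^{-u^\alpha}$. If $\sigma(S)$ is the time at which $\cS_\alpha$ reaches $S$, then
\begin{equation}
g_0(\xi)\,\dd\xi=-\int_0^\infty {\rm Prob}\big(B_{\sigma(S)}\in\dd\xi\big)\,W_0'(S)\,\dd S .
\end{equation}
This is the front of Burov and Barkai \cite{BB}.

\section{The diffusion front at finite times}
\label{SecFront}

Our main result is the following. {\em Assume Eq.~(\ref{H}). For every $\epsilon>0$ there are $C,c>0$ such that, for all $t\ge1$ and all $x\in{\bf Z}$,}
\begin{equation}
\left|\ \ell\,\langle P(x,t)\rangle-\sum_{k:\ k\cdot\gamma<\kappa} b^k\,\ell^{-k\cdot\gamma}\,g_k(x/\ell)\ \right|
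\le C\,\ell^{-\kappa+\epsilon}\,e^{-c|x|/\ell}.
\label{main}
\end{equation}

The sum is finite. Because of the exponential factor, Eq.~(\ref{main}) controls the front at each site, in total variation, and in every moment. It also shows, together with the limit theorem of \cite{FIN}, that $g_0$ is the averaged density of the FIN diffusion.

For Arrhenius traps the expansion contains every term larger than $\ell^{-1-\alpha}$. For exactly L\'evy stable traps we have $J=0$ and $\kappa=1+\alpha$, and $g_0$ alone is accurate up to $\ell^{-1-\alpha+\epsilon}$. In particular there is no lattice correction of order $1/\ell$, not even at the origin.

The proof has three parts. Appendix A expresses the $g_k$ through the profile of the local time. Appendix B compares the lattice with the continuum for Laplace variables in the right half plane. The error made in one lattice step turns out to be the error of the trapezoidal rule, which is why the order $1/\ell$ cancels. Appendix C continues this estimate slightly into the left half plane and inverts the Laplace transform.

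\section{Rate of convergence}
\label{SecRate}

\subsection{General traps}

Suppose that $J\ge1$ and $b_1\ne0$, and let $g_1$ denote $g_k$ for $k=(1,0,\dots,0)$. Define $m_i=\int\xi^2g_i(\xi)\dd\xi$ for $i=0,1$. In Appendix D we find
\begin{equation}
m_0=\frac{\Gamma\left(1+\frac2{1+\alpha}\right)}{\Gamma\left(1+\frac{2\alpha}{1+\alpha}\right)}\,
\E\big[\cS_\alpha^{-2/(1+\alpha)}\big],
\qquad
m_1=-\frac{2}{1+\alpha}\,
\frac{\Gamma\left(\frac{3+\beta_1}{1+\alpha}\right)}{\Gamma\left(1+\frac{3\alpha-\beta_1}{1+\alpha}\right)}\,
\E\big[\cS_{\beta_1}\,\cS_\alpha^{-(3+\beta_1)/(1+\alpha)}\big],
\label{m}
\end{equation}
with all coverage times taken at $s=1$. Since $\gamma_1<2$ we have $\beta_1<3\alpha$. Hence $m_1<0$, and so $g_1$ does not vanish identically.

In Eq.~(\ref{main}) the remainder, and all terms after the first two, are of smaller order than $\ell^{-\gamma_1}$. Summing over $x$, and replacing Riemann sums by integrals, gives as $t\to\infty$
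\begin{align}
\sum_x\left|\langle P(x,t)\rangle-\ell^{-1}g_0(x/\ell)\right|&\sim|b_1|\,\ell^{-\gamma_1}\int|g_1(\xi)|\dd\xi ,
\label{TV}\\
\langle x^2\rangle&=\ell^2\left[m_0+b_1m_1\ell^{-\gamma_1}+o(\ell^{-\gamma_1})\right].
\label{MSD}
\end{align}
For Eq.~(\ref{MSD}) we also use that the Riemann sum of $\xi^2g_0$ has error $O(\ell^{-2})$, which is proved in Appendix D. The right hand side of Eq.~(\ref{TV}) is not zero, so $\ell^{-\gamma_1}$ is the exact rate of convergence.

\subsection{Arrhenius traps}

By Eq.~(\ref{Arr}), both the distance in Eq.~(\ref{TV}) and the relative correction in Eq.~(\ref{MSD}) are asymptotic to nonzero constants times
\begin{equation}
t^{-\min(\alpha,\,1-\alpha)/(1+\alpha)} .
\label{rate}
\end{equation}
Convergence is fastest at $\alpha=1/2$, where the exponent is $1/3$.

The two branches have different origins. For $\alpha<1/2$ the leading correction is governed by $\cS_{2\alpha}$, and reflects the fact that a site holds only one trap. For $\alpha>1/2$ it is governed by the ordinary operational time $\cS_1=s$, and reflects the absence of traps with $\tau<1$. Since $m_1<0$, the ratio $\langle x^2\rangle/\ell^2$ approaches $m_0$ from below when $\alpha\le1/2$, and from above when $\alpha>1/2$.

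\section{Critical slow down $\alpha\to1$}
\label{SecCrit}

In this section the traps are of Arrhenius type. The deviation monitored in \cite{BB} is
\begin{equation}
\Delta(t)=\frac{\Gamma\left(1+\frac{2\alpha}{1+\alpha}\right)}{\Gamma\left(1+\frac{2}{1+\alpha}\right)}
\left|\frac{\langle x^2\rangle}{\ell^2}-m_0\right| .
\end{equation}
For $\alpha>1/2$ we have $\beta_1=1$. By scaling, $\sigma=\sigma(1)$ is distributed as $\cS_\alpha(1)^{-2/(1+\alpha)}$. Eqs.~(\ref{Arr}), (\ref{m}) and (\ref{MSD}) then give
\begin{equation}
\Delta(t)\sim\frac{\alpha\,A^{-2/(1+\alpha)}}{1-\alpha}\;
\frac{\Gamma\left(\frac4{1+\alpha}\right)\Gamma\left(1+\frac{2\alpha}{1+\alpha}\right)}
{\Gamma\left(\frac2{1+\alpha}\right)\Gamma\left(\frac{4\alpha}{1+\alpha}\right)}\;
\E[\sigma^2]\;t^{-(1-\alpha)/(1+\alpha)} .
\label{Delta}
\end{equation}
Near $\alpha=1$ the exponent is about half of the one in the law $t^{\alpha-1}$.

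The apparent exponent can be understood from a joint limit, which we prove in Appendix E. {\em If $t\to\infty$ and $\alpha\to1$ with $(1-\alpha)\ln t\to\lambda\in(0,\infty)$, then}
\begin{equation}
\frac{\langle x^2\rangle}{m_0\ell^2}\to\frac1{1-e^{-\lambda/2}},
\qquad
\Delta(t)\to\frac1{e^{\lambda/2}-1}.
\label{window}
\end{equation}
Thus the scaling form requires $\ln t\gg2/(1-\alpha)$.

As an illustration, we may use Eq.~(\ref{window}) as an approximation at $\alpha=0.9$, with $\lambda=(1-\alpha)\ln t$. The slope $-\dd\ln\Delta/\dd\ln t$ then drifts from $0.11$ at $t=10^5$ to $0.08$ at $t=10^9$. This is consistent with the $t^{-0.1}$ guide line of \cite{BB}, although the asymptotic exponent is $1/19$. At $\alpha=0.8$, Eq.~(\ref{Delta}) reads $\Delta\sim0.90\,\E[\sigma^2]\,t^{-1/9}$, and Table I of \cite{BB} gives $\E[\sigma]\simeq0.96$. The leading term at $t=10^9$ is therefore at least about $0.08$, while the reported value is $\Delta\simeq0.1$. These comparisons are only indicative, since the simulations in \cite{BB} used fixed rather than exponential waiting times.

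\section{Discussion}

Weak subordination breaking is the first term of a systematic expansion. Each correction to the L\'evy form of the trap distribution adds one coverage time, and the corresponding correction to the front is again an average over Brownian paths without disorder. This determines the rate of convergence of the Arrhenius model throughout the phase $0<\alpha<1$.

Some questions remain. We do not claim that the bound $\kappa\le1+\alpha$ or the loss $\ell^\epsilon$ in the remainder is optimal; neither affects the sharp statements (\ref{TV})--(\ref{Delta}). The constants in Eq.~(\ref{main}) are not uniform as $\alpha\to1$, which is why Eq.~(\ref{window}) needs its own proof. The Brownian averages in Eq.~(\ref{m}) are not evaluated in closed form. Finally, our inversion uses the spectral theorem, so it does not cover the version of the model with fixed waiting times.

\section{Appendix A}

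Here we describe the local time profile and construct the $g_k$. Throughout the Appendices, $C$ and $c$ are positive constants which may change from line to line.

\subsection{The profile}

We use standard facts on squared Bessel processes from Ch.~XI of \cite{RY}. The process ${\rm BESQ}^d$ has generator $\cL_d=2l\partial_l^2+d\,\partial_l$, and we denote its semigroup by $Q^d_r$ and its expectation by $\E^d_l$. We need $d=2$, which never hits zero from $l>0$, and $d=0$, which is absorbed at zero in finite time. Their transition densities on $(0,\infty)$ are
\begin{equation}
q^2_r(l,l')=\frac{e^{-(l+l')/2r}}{2r}I_0\Big(\frac{\sqrt{ll'}}r\Big),\qquad
q^0_r(l,l')=\frac{e^{-(l+l')/2r}}{2r}\sqrt{\frac l{l'}}\,I_1\Big(\frac{\sqrt{ll'}}r\Big).
\label{kern}
\end{equation}
The processes are stochastically increasing in $l$ and in $d$, and the scaling $Z_r\mapsto hZ_{r/h}$ preserves their type.

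For $l>0$ and $y\ge0$, let $\E_{l,y}$ refer to the following continuous profile $(Z_r)_{r\in{\bf R}}$ with $Z_0=l$. To the left of $0$ it is ${\rm BESQ}^0$. Independently, it is ${\rm BESQ}^2$ on $[0,y]$ and continues as ${\rm BESQ}^0$ beyond $y$. The two Ray--Knight theorems and the additivity of squared Bessel processes give the following statement. When $L^x_s$ reaches $l$, the Brownian local time profile, read from $x$ in the direction of the origin, has the law $\E_{l,|x|}$. For such a profile we also write $\cS_\beta=\int Z_r^\beta\dd r$.

\subsection{A moment bound}

For $a>0$ and any finite, possibly empty, list of exponents $\beta_i'\ge\alpha$, we claim that
\begin{equation}
\E_{l,y}\Big[e^{-a\cS_\alpha}\prod_i\cS_{\beta_i'}\Big]\le Ce^{-c(y+\sqrt l)} .
\label{mom}
\end{equation}
The function ${\cal F}_a(l)=\E^0_l\exp(-a\int_0^\infty Z_r^\alpha\dd r)$ is the bounded solution of $2l{\cal F}''=al^\alpha{\cal F}$ with ${\cal F}(0)=1$. It is a multiple of $\sqrt l\,K_{1/(1+\alpha)}({\rm const}\cdot l^{(1+\alpha)/2})$, so ${\cal F}_a(l)\le Ce^{-c\sqrt l}$.

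Let $Z^*=\max Z$. After reaching a level $R$, on either side, the profile dominates a ${\rm BESQ}^0$ process started at $R$. Hence
\[
\E_{l,y}e^{-a\cS_\alpha}\le{\cal F}_a(l),\qquad
\E_{l,y}[e^{-a\cS_\alpha};Z^*\ge R]\le2{\cal F}_a(R).
\]
The Markov property at integer points of $[0,y]$, and comparison with ${\rm BESQ}^2$ started at zero, give $\E_{l,y}e^{-a\cS_\alpha}\le Ce^{-cy}$. Finally $\cS_\beta\le(Z^*)^{\beta-\alpha}\cS_\alpha$, and powers of $\cS_\alpha$ are absorbed by reducing $a$. H\"older's inequality now yields Eq.~(\ref{mom}).

\subsection{The coefficients}

Let ${\cal V}(l)=w+\sum_jb_jw^{1+\gamma_j}$ with $w=A(ul)^\alpha$. Define $K_k(x,u)$ as the coefficient of $b^k$ in
\begin{equation}
\int_0^\infty\dd l\;{\cal V}'(l)\;\E_{l,|x|}\exp\Big[-\int{\cal V}(Z_r)\dd r\Big],
\label{K}
\end{equation}
where the integrand is expanded in the $b_j$ before any integration. By Eq.~(\ref{mom}), $K_k$ is well defined and analytic in $|\arg u|<\pi/2\alpha$. Scaling of the profile gives
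\begin{equation}
K_k(x,u)=h^{1+k\cdot\gamma}\,\Psi_k(h|x|,\theta),\qquad h=(A|u|^\alpha)^{1/(1+\alpha)},\quad\theta=\arg u .
\label{Kscale}
\end{equation}
Here $\Psi_k(y,\theta)$ is the same coefficient, computed with $|x|=y$ and $w=e^{i\alpha\theta}l^\alpha$.

By Eq.~(\ref{mom}), $|\Psi_k(y,\theta)|\le Ce^{-cy}$ locally uniformly in $\theta$. The function $\Psi_k$ is also continuous in $y$. Indeed, scaling lets us realize $\cS_\beta$ as $\int_0^yZ_r^\beta\dd r+Z_y^{1+\beta}\Sigma_\beta+l^{1+\beta}\Sigma'_\beta$, where $\Sigma_\beta,\Sigma'_\beta$ come from two independent ${\rm BESQ}^0$ processes started at $1$. This is continuous in $y$, and Eq.~(\ref{mom}) supplies uniform integrability.

The occupation formula gives $\dd\cS_\beta(s)=\beta(L_s^{B_s})^{\beta-1}\dd s$. Together with the Ray--Knight description, it shows that for a bounded function $G$
\[
\int G(x)K_k(x,u)\dd x=\mbox{coefficient of $b^k$ in }\ -\E\int_0^\infty G(B_s)\,\dd_s\exp\Big[-\int{\cal V}(L_s^x)\dd x\Big].
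\]
Take $A=1$, multiply by $e^u/(2\pi iu)$ and integrate over ${\cal C}$. By Eq.~(\ref{W}) the right hand side becomes the measure in Eq.~(\ref{gk}), applied to $G$. That measure therefore has the density
\begin{equation}
g_k(\xi)=\frac1{2\pi i}\int_{\cal C}\frac{\dd u}u\,e^u\,|u|^{\frac{\alpha(1+k\cdot\gamma)}{1+\alpha}}\,
\Psi_k\big(|\xi|\,|u|^{\frac\alpha{1+\alpha}},\arg u\big).
\label{gcont}
\end{equation}
It is even and continuous. Since $|u|\ge1$ on ${\cal C}$, it is bounded by $Ce^{-c|\xi|}$. For general $A$ and $t$, a change of variable gives
\begin{equation}
\frac1{2\pi i}\int_{{\cal C}/t}\frac{\dd u}u\,e^{ut}K_k(x,u)=\ell^{-1-k\cdot\gamma}g_k(x/\ell).
\label{Kinv}
\end{equation}

\section{Appendix B}

Let $\langle\hat P(x,u)\rangle$ be the Laplace transform of the front, and put
\[
{\cal R}(x,u)=u\langle\hat P(x,u)\rangle-\sum_{k\cdot\gamma<\kappa}b^kK_k(x,u).
\]
In this Appendix we prove that, for each $\eta>0$,
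\begin{equation}
|{\cal R}(x,u)|\le C\,h^{1+\kappa}\ln(2+|x|)\qquad\mbox{if }|\arg u|\le\pi/2-\eta .
\label{half}
\end{equation}
For $h\ge1$ this follows from Eq.~(\ref{Kscale}) and $|u\langle\hat P\rangle|\le|u|/{\rm Re}\,u$. We therefore assume $h\le1$. Constants below may depend on $\eta$, but not on $u$ or $x$.

\subsection{An exact lattice formula}

For fixed traps, the time change of Sec.~\ref{SecTime} gives
\[
\hat P(x,u)=\tau_x\,\E\int_0^\infty\exp\Big(-u\sum_{x'}\tau_{x'}L_s^{x'}\Big)\dd_sL^x_s .
\]
We use $L^x_s$ as the integration variable, average over the traps, and rescale the profile by $h$. With $M(l)=\hat\psi(ul/h)$ and $n=|x|$, the result is
\begin{equation}
u\langle\hat P(x,u)\rangle=-\int_0^\infty M'(l)F_0(l)F_n(l)\,\dd l .
\label{lattice}
\end{equation}
Here $F_0(l)=\E^0_l\prod_{j\ge1}M(Z_{jh})$, so that
\begin{equation}
F_0=Q^0_h(MF_0),\qquad F_{n+1}=Q^2_h(MF_n).
\label{rec}
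\end{equation}
Note that $A|u/h|^\alpha=h$. For real $z>0$, convexity gives $-\hat\psi'(z)\le[1-\hat\psi(z)]/z\le Cz^{\alpha-1}$. Since ${\rm Re}\,u\ge c|u|$, we obtain
\begin{equation}
|M|\le1,\qquad|M'(l)|\le Chl^{\alpha-1},\qquad\int_0^\infty|M'|\dd l\le C .
\label{Mb}
\end{equation}

\subsection{A continuum problem}

Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small constant $a>0$ define
\[
V(l)=e^{i\alpha\theta}l^\alpha+\chi(hl^\alpha/a)\left[h^{-1}\phi(ul/h)-e^{i\alpha\theta}l^\alpha\right].
\]
Then $M=e^{-hV}$ whenever $hl^\alpha\le a$. By Cauchy's estimates in a slightly larger sector, Eq.~(\ref{H}) may be differentiated. For $a$ small enough we thus have, for all $l>0$,
\begin{equation}
{\rm Re}\,V\ge cl^\alpha,\qquad|V^{(i)}|\le C_il^{\alpha-i}\quad(i\ge0),
\label{Vb}
\end{equation}
and
\begin{equation}
V=e^{i\alpha\theta}l^\alpha+\sum_jb_jh^{\gamma_j}e^{i\beta_j\theta}l^{\beta_j}+O\big(h^\kappa l^{\alpha(1+\kappa)}\big).
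\label{Vexp}
\end{equation}
Eq.~(\ref{Vexp}) may be differentiated once. It holds also for $hl^\alpha\ge a$, because there every term is bounded by a constant times the remainder.

Define
\begin{equation}
f(l)=\E^0_l\,e^{-\int_0^\infty V(Z_r)\dd r},\qquad
U_y(l)=\E^2_l\big[e^{-\int_0^yV(Z_r)\dd r}f(Z_y)\big].
\label{fU}
\end{equation}
For $l>0$ these solve $\cL_0f=Vf$ and $\partial_yU=\cL_2U-VU$, with $U_0=f$. By comparison, both are bounded in modulus by ${\cal F}_c(l)\le Ce^{-c\sqrt l}$. Moreover
\begin{equation}
|\partial_l^if|+|\partial_l^iU_y|\le C_i\,l^{-i}e^{-c\sqrt l},\qquad y\ge0,\quad i\ge0.
\label{der}
\end{equation}
To see this, rescale a box of width $\rho=\min(l/2,1)$ around $l$, and of length $\rho^2/l$ in $y$, to unit size. By Eq.~(\ref{Vb}) the rescaled equations are uniformly parabolic, with uniformly smooth coefficients. The local Schauder estimates (Ch.~IV of \cite{LSU}), applied to the real and imaginary parts, bound the derivatives by the supremum over the box. We apply them first to $f$, and then to $U$. For boxes touching $y=0$, the bound on $f$ controls the initial data.

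\subsection{The error in one lattice step}

We treat $d=0$ and $d=2$ together, with the convention that $U_y=f$ when $d=0$. Insert the symmetrized function $(1+hV/2)U$ in Eq.~(\ref{rec}), and call the defect
\[
\delta_y=Q^d_h\big[M(1+hV/2)U_y\big]-(1+hV/2)U_{y+h}.
\]
We claim that, uniformly in $y$,
\begin{equation}
\|\delta_y\|_\infty\le Ch^{1+\alpha},\qquad\|\delta_y\|_{L^1(\dd l)}\le Ch^{2+\alpha}.
\label{delta}
\end{equation}

Write $M(1+hV/2)=1-hV/2+\omega$. Then $|\omega|\le C(hl^\alpha)^3$. For $hl^\alpha\le a$ this is Taylor's formula, and otherwise it follows from $|M|\le1$. Put $N(r)=Q^d_r(VU_{y+h-r})$. Duhamel's formula $U_{y+h}=Q^d_hU_y-\int_0^hN(r)\dd r$ gives the exact identity
\begin{equation}
\delta_y=\int_0^hN(r)\dd r-\frac h2\big[N(0)+N(h)\big]+Q^d_h(\omega U_y).
\label{trap}
\end{equation}

The operators $Q^d_r$ contract the supremum norm. On functions vanishing at $0$ they also contract $L^1(\dd l)$, because $\int q^d_r(l,l')\dd l=1$. For $d=2$ this follows from symmetry. For $d=0$ it follows from $l'q^0_r(l,l')=l\,q^0_r(l',l)$ and $\E^0_{l'}Z_r=l'$. The last term of Eq.~(\ref{trap}) is hence $O(h^3)$ in both norms.

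The other terms are the error of the trapezoidal rule. Inside $N$, split $V=V^\flat+V^\sharp$ with $V^\flat=\chi(l/h)V$, keeping $U$ unchanged. The function $V^\flat U$ is $O(h^\alpha)$ and is supported in $[0,2h]$. Its contribution therefore obeys Eq.~(\ref{delta}).

For the remaining part $N^\sharp$, put ${\cal D}=\cL_d-\partial_y$. It\^o's formula gives $(N^\sharp)''(r)=Q^d_r\,{\cal D}^2(V^\sharp U)$. Since ${\cal D}U=VU$, for any functions $v(l)$ and $\tilde v(l)$ we have
\begin{align*}
{\cal D}(vU)&=(\cL_dv+vV)U+4lv'U',\\
{\cal D}(\tilde vU')&=(\cL_d\tilde v)U'+(4l\tilde v'-2\tilde v)U''+\tilde v\,(VU)' .
\end{align*}
The function $V^\sharp$ vanishes for $l\le h$ and obeys the derivative bounds in Eq.~(\ref{Vb}). Together with Eq.~(\ref{der}), these identities give
\[
|{\cal D}^2(V^\sharp U)|\le C\,{\bf 1}\{l\ge h\}\,l^{\alpha-2}e^{-c\sqrt l}.
\]
This function has supremum $O(h^{\alpha-2})$ and integral $O(h^{\alpha-1})$. The trapezoidal error is at most $h^2\int_0^h|(N^\sharp)''|\dd r$, which proves Eq.~(\ref{delta}).

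\subsection{Summing the errors}

Let $e_n=F_n-(1+hV/2)U_{nh}$, where $U$ is again the function in Eq.~(\ref{fU}).

We begin with $e_0=Q^0_h(Me_0)+\delta$, where $\delta$ is the defect for $d=0$. Both $e_0$ and $\delta$ are bounded and vanish at $l=0$. Since ${\rm BESQ}^0$ is absorbed, iteration gives $|e_0|\le\sum_{j\ge0}Q^0_{jh}|\delta|$. The function $e^{-z}I_1(z)$ is comparable to $z(1+z)^{-3/2}$, so Eq.~(\ref{kern}) implies $q^0_r\le Cq^0_{r'}$ for $r\le r'\le2r$. Using the Green function of $\cL_0$, we get
\[
\sum_{j\ge1}q^0_{jh}(l,l')\le\frac Ch\int_0^\infty q^0_r(l,l')\dd r=\frac Ch\,\frac{\min(l,l')}{2l'}\le\frac Ch .
\]
By Eq.~(\ref{delta}), $\|e_0\|_\infty\le Ch^{1+\alpha}$.

Next we have $e_{n+1}=Q^2_h(Me_n)+\delta_{nh}$, with the defect for $d=2$. Since $q^2_r\le1/2r$, iteration gives
\begin{equation}
\|e_n\|_\infty\le Ch^{1+\alpha}+\sum_{j=1}^{n-1}\frac{Ch^{2+\alpha}}{jh}\le Ch^{1+\alpha}\ln(2+n).
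\end{equation}

We insert these bounds in Eq.~(\ref{lattice}). The terms linear in $e_0$ or $e_n$ contribute $O[h^{2+\alpha}\ln(2+n)]$, by the second bound in Eq.~(\ref{Mb}) and the decay of $f$ and $U$. The term $e_0e_n$ contributes no more, by the third bound. Finally $|M'(1+hV/2)^2+hV'|\le Chl^{\alpha-1}(hl^\alpha)^2$, by the same case distinction as for $\omega$. Therefore
\begin{equation}
u\langle\hat P(x,u)\rangle=h\int_0^\infty\dd l\;V'(l)\;\E_{l,nh}\,e^{-\int V(Z_r)\dd r}+O\big[h^{2+\alpha}\ln(2+n)\big].
\label{cont}
\end{equation}

\subsection{Expansion in the coverage times}

Write $\int V(Z_r)\dd r=e^{i\alpha\theta}\cS_\alpha+X$, and set $\gamma_1=\kappa$ if $J=0$. By Eq.~(\ref{Vexp}), $|X|\le Ch^{\gamma_1}(\cS_\alpha+\cS_{\alpha(1+\kappa)})$. Expand the exponential in $X$ up to an order $m$ with $m\gamma_1\ge\kappa$. By Eq.~(\ref{Vb}), the real part of $e^{i\alpha\theta}\cS_\alpha+sX$ is at least $c\cS_\alpha$ for $0\le s\le1$. The Taylor remainder is thus at most $C|X|^me^{-c\cS_\alpha}$.

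Now substitute Eq.~(\ref{Vexp}) in $X$ and in $V'$. Every term of order $h^\kappa$ or smaller is bounded, uniformly in $nh$, by means of Eq.~(\ref{mom}). The integral in Eq.~(\ref{cont}) hence equals
\[
\sum_{k\cdot\gamma<\kappa}b^kh^{k\cdot\gamma}\Psi_k(nh,\theta)+O(h^\kappa).
\]
Since $\kappa\le1+\alpha$, this proves Eq.~(\ref{half}).

\section{Appendix C}

In this Appendix we return to laboratory time and complete the proof of Eq.~(\ref{main}).

\subsection{A rough bound beyond the half plane}

Fix $\theta_1$ with $\pi/2<\theta_1<\min(\pi,\pi/2\alpha)$. For fixed traps the generator is self-adjoint with respect to the weights $\tau_x$. Hence $\hat P(x,u)=\tau_xG_u(0,x)$, where $G_u(x,x')=\int_0^\infty\varrho_{xx'}(\dd E)/(u+E)$ and $\varrho$ is the spectral measure. This continues $\hat P$ analytically to $|\arg u|<\pi$.

For $|\arg u|\le\theta_1$ we have $|u+E|\ge c(|u|+E)$, and so
\[
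|G_u(0,x)|\le C\,[G_{|u|}(0,0)\,G_{|u|}(x,x)]^{1/2}.
\]
Now $G_{|u|}(0,0)$ is the resistance from $0$ to the ground, in a network where each bond has resistance $2$ and each site $x$ is grounded through $1/(|u|\tau_x)$. Keep only the path to the first site $x\ge0$ with $\tau_x\ge1$. Its length has a finite mean, so $\langle G_{|u|}(0,0)\rangle\le C(1+|u|^{-1})$. The master equation reads
\[
u\tau_xG_u(0,x)=\delta_{x0}+\tfrac12\big[G_u(0,x+1)+G_u(0,x-1)-2G_u(0,x)\big].
\]
By the Cauchy--Schwarz inequality and translation invariance, it follows that $\langle|u\hat P(x,u)|\rangle\le C(1+|u|^{-1})$.

Thus ${\cal R}(x,u)$ is analytic in $u$ for $|\arg u|\le\theta_1$. In that sector
\begin{equation}
|{\cal R}(x,u)|\le C(|u|^{-1}+|u|^p),\qquad p=\frac{\alpha(1+\kappa)}{1+\alpha}.
\label{rough}
\end{equation}
The spectral representation and Fubini's theorem also allow us to invert $\langle\hat P\rangle$ along ${\cal C}/t$, for any $\theta_0\le\theta_1$.

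\subsection{Interpolation and inversion}

Take $\eta$ small, and let $\theta_-=\pi/2-\eta$ and $\theta_0=\pi/2+\eta<\theta_1$. On the strip $\theta_-\le\theta\le\theta_1$ in the plane of $(\ln|u|,\theta)$, consider
\[
\ln\left|\frac{u\,{\cal R}(x,u)}{(1+u)^{1+p}}\right|-(1+p)\,\frac{\theta_1-\theta}{\theta_1-\theta_-}\,\ln|u| .
\]
This function is subharmonic, because $\theta\ln|u|$ is harmonic. By Eq.~(\ref{rough}) it grows at most linearly along the strip. By Eqs.~(\ref{half}) and (\ref{rough}) it is at most $\ln[C\ln(2+|x|)]$ on both edges. The Phragm\'en--Lindel\"of principle extends this bound to the whole strip, and complex conjugation covers negative $\theta$. For $|\arg u|\le\theta_0$ we obtain
\[
|{\cal R}(x,u)|\le C\,|u|^{p-\eta'}(1+|u|)^{1+p}\ln(2+|x|),\qquad\eta'=\frac{2\eta(1+p)}{\theta_1-\theta_-}.
\]
Integrate against $e^{ut}\dd u/(2\pi iu)$ over ${\cal C}/t$, and use Eq.~(\ref{Kinv}). Since $t^{-p}\propto\ell^{-1-\kappa}$ and $\eta'$ is arbitrarily small, for every $\epsilon'>0$
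\begin{equation}
\Big|\langle P(x,t)\rangle-\sum_{k\cdot\gamma<\kappa}b^k\ell^{-1-k\cdot\gamma}g_k(x/\ell)\Big|\le C\ell^{-1-\kappa+\epsilon'}\ln(2+|x|).
\label{sup}
\end{equation}

\subsection{Large distances}

Let $r=\lceil\ell\rceil$. Consider the stretch of the walk between its first visits to $2jr$ and to $2(j+1)r$. Record the time spent, during this stretch, on the sites $2jr,\dots,2jr+r-1$. After averaging over the disorder, these times are independent and identically distributed for $j=0,1,\dots$.

By Karamata's Tauberian theorem \cite{Feller}, ${\rm Prob}(\tau>t/\ell)\ge c/\ell$. So with probability at least $c$, one of the $r$ sites has $\tau>t/\ell$. The local time gathered there during the stretch is exponential with mean at least $2r$, and exceeds $\ell$ with probability at least $e^{-1/2}$. Each recorded time thus exceeds $t$ with probability bounded below. It follows that $\langle P(x,t)\rangle\le Ce^{-c|x|/\ell}$.

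The $g_k$ also decay exponentially, so the left hand side of Eq.~(\ref{sup}) is at most $Ce^{-c|x|/\ell}$. Take the geometric mean of this bound and Eq.~(\ref{sup}), with weights $\epsilon'$ and $1-\epsilon'$. The logarithm is absorbed using $\ln(2+|x|)\le\ln(2+\ell)+|x|/\ell$. For $\epsilon'$ small we obtain Eq.~(\ref{main}).

\section{Appendix D}

Here we derive Eq.~(\ref{m}) and the estimate on Riemann sums used in Sec.~\ref{SecRate}.

The process $B_s^2-s$ is a martingale, and $\Phi_k$ is adapted, continuous and of finite variation. Integration by parts in Eq.~(\ref{gk}) gives
\begin{equation}
\int\xi^2g_k(\xi)\dd\xi=\E\int_0^\infty\Phi_k(s)\dd s .
\label{ito}
\end{equation}
To see that the boundary term $\E[B_s^2\Phi_k(s)]$ vanishes at infinity, note that $|W_\mu(S)|\le Ce^{-cS}$ by Eq.~(\ref{W}). The $\cS_\beta(1)$ have all positive moments. Also $\cS_\alpha(1)\ge(\max_xL^x_1)^{\alpha-1}$ has all negative moments. Scaling then shows that the boundary term decays faster than any power of $s$.

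From Eq.~(\ref{W}), for $\zeta>0$,
\[
\int_0^\infty S^{\zeta-1}W_\mu(S)\dd S=\frac{\Gamma(\zeta)}{\Gamma(1-\mu+\alpha\zeta)} .
\]
In Eq.~(\ref{ito}) we replace $\cS_\beta(s)$ by $s^{(1+\beta)/2}\cS_\beta(1)$ and change variable to $S=s^{(1+\alpha)/2}\cS_\alpha(1)$. The choice $\mu=0$, $\zeta=2/(1+\alpha)$ gives $m_0$. The choice $\mu=\beta_1$, $\zeta=(3+\beta_1)/(1+\alpha)$ gives $m_1$.

For the Riemann sum, define $f$ and $U$ by Eq.~(\ref{fU}) with $V=e^{i\alpha\theta}l^\alpha$ and $|\theta|\le\theta_0$. Then $\Psi_0(y,\theta)=\int V'fU_y\dd l$. From $2lf''=Vf$ we see that $f'$ is bounded, and that
\[
(\cL_2-V)f=2f',\qquad(\cL_2-V)f'=V'f .
\]
Two applications of It\^o's formula give
\[
\partial_yU_y=2\,\E^2_l\big[e^{-\int_0^yV}f'(Z_y)\big],\qquad
\partial_y^2U_y=2\,\E^2_l\big[e^{-\int_0^yV}(V'f)(Z_y)\big].
\]
We have $\E^2_lZ_y^{\alpha-1}\le\E^2_0Z_y^{\alpha-1}=Cy^{\alpha-1}$. For large $y$, the weight on $[0,y-1]$ supplies a factor $e^{-cy}$, as in Appendix A. Hence $|\partial_y\Psi_0|\le Ce^{-cy}$ and $|\partial_y^2\Psi_0|\le Cy^{\alpha-1}e^{-cy}$. By Eq.~(\ref{gcont}) the same bounds hold for $g_0'$ and $g_0''$ on $\xi>0$. The second derivative of $\xi^2g_0$ is therefore integrable. The trapezoidal rule with mesh $1/\ell$, on each half line, then has error $O(\ell^{-2})$.

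\section{Appendix E}

In this Appendix we prove Eq.~(\ref{window}). Put $\nu=1-\alpha$, so that $\nu\ln t\to\lambda$. Let $L^x_s$ now be the occupation times of the simple random walk with unit jump rate. By Wald's identity, $\langle x^2\rangle$ is the mean operational time of this walk. Therefore
\begin{equation}
\int_0^\infty e^{-ut'}\dd\langle x^2(t')\rangle=\int_0^\infty\E\,e^{-H(s)}\dd s,\qquad H(s)=\sum_x\phi(uL_s^x).
\label{LS}
\end{equation}
For Arrhenius traps and $0<z\le1$,
\[
\frac{1-\hat\psi(z)}z=\int_0^\infty e^{-zs}\min(1,s^{-\alpha})\dd s=\frac{z^{-\nu}-1}\nu+O(z^{-\nu}),
\]
uniformly in $\nu\le1/2$. In the limit considered, uniformly for $z\le t^{-1/6}$, this gives
\begin{equation}
\frac{\phi(z)}z=[1+o(1)]\,\frac{z^{-\nu}-1}\nu .
\label{phicrit}
\end{equation}

Set $D=\nu t/(e^{\lambda/2}-1)$, $u=\rho/t$ and $s=Dr$, with $\rho,r>0$ fixed. Let $L^*$ be the largest occupation time at time $s$, and let $R$ be the number of visited sites. Since $\phi$ is concave and $\phi(0)=0$,
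\[
us\,\frac{\phi(uL^*)}{uL^*}\le H(s)\le us\,\frac{\phi(us/R)}{us/R}.
\]
Both $L^*$ and $s/R$ are of order $\sqrt s$ in probability. So both arguments of $\phi$ are $t^{-1/2+o(1)}$, and Eq.~(\ref{phicrit}) shows that $H(Dr)\to\rho r$ in probability.

We need a dominating function for $r\ge1$. The moments of $L^*/\sqrt s$ are bounded, so $L^*\le s^{3/5}$ except with probability $O(s^{-2})$. If $r\le t^{1/3}$, then on this event $uL^*\le t^{-1/6}$ for large $t$, and Eq.~(\ref{phicrit}) gives $H\ge cr$. If $r>t^{1/3}$, we use $\tau\ge1$, which implies $\phi(z)\ge z$ and $H\ge us\ge c\sqrt r$. In both cases $\E e^{-H}\le Cr^{-2}$.

By dominated convergence, Eq.~(\ref{LS}) divided by $D$ tends to $1/\rho$ for every $\rho>0$. The continuity theorem for Laplace transforms of measures \cite{Feller} gives $\langle x^2(t)\rangle\sim D$.

On the other hand $A=\Gamma(\nu)\sim1/\nu$, so that $\ell^2\sim\nu te^{-\lambda/2}$. Also $m_0\to1$ by Eq.~(\ref{m}) and dominated convergence, because $\cS_\alpha(1)\to1$ and $\cS_\alpha(1)^{-1}\le1+\max_xL_1^x$ for Brownian motion. Dividing $D$ by $m_0\ell^2$ gives Eq.~(\ref{window}).

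\end{document}
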